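\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\h}{\mathfrak h}
\newcommand{\ii}{\mathbf i}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\St}{\mathsf S}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Wreath products and quantum McKay correspondence]
{Quantum cohomology via wreath products and the McKay correspondence
in types $D$ and $E$}
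\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Nakajima \cite{N} and Grojnowski \cite{Gr} discovered that the cohomology groups of the Hilbert schemes $S^{[n]}$ of points on a smooth surface $S$ assemble into a Fock space:
\[
 \bigoplus_{n\ge0}H^*(S^{[n]})
 =\operatorname{Sym}\bigl(H^*(S)\otimes w^{-1}\C[w^{-1}]\bigr).
\]
Let $S$ be the minimal resolution of $\C^2/\G$ for a finite group $\G\subset SU_2$. Then $S^{[n]}$ is a crepant resolution of $\C^{2n}/\Gn$, where $\Gn=\G^n\rtimes S_n$ \cite{W}, and the class functions on the groups $\Gn$ form the same Fock space. Frenkel, Jing and Wang \cite{FJW} built vertex operators on it from a bilinear form weighted by a virtual character of $\G$. One weight produces the basic representation of an affine Lie algebra. Another produces the irreducible characters of $\Gn$.

The basic representation also governs the equivariant quantum cohomology of $S^{[n]}$. After Okounkov and Pandharipande \cite{OP} had treated $\C^2$, Maulik and Oblomkov \cite{MO} computed quantum multiplication by divisors for all $\G$. They conjectured in type $A$ that these operators have simple joint spectrum, so that divisors generate the ring and determine the genus zero theory. Maulik and Okounkov \cite{MOk} raised the same question for all quiver varieties. Types $D$ and $E$ present a particular difficulty. Only the scalars act on $S$, their fixed points are not isolated, and there is no ratio of equivariant parameters to specialize.

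The crepant resolution conjecture of Bryan and Graber \cite{BG} predicts that the genus zero theory of $S^{[n]}$ continues analytically to that of the orbifold $[\C^{2n}/\Gn]$. It holds for $\G=1$ \cite{BG}, even in all genera \cite{PT}. For $n=1$ it was made explicit in \cite{BGh}, and proved for cyclic groups in \cite{CCIT} and for binary dihedral groups in \cite{Hu}. For cyclic $\G$ and all $n$, the divisor operators were compared with their orbifold counterparts in \cite{CG, ZZ}. The Hilbert--Chow resolution of a projective surface was treated in exceptional curve classes in \cite{Ne}, and the ordinary cohomology ring of $S^{[n]}$ was described through $\Gn$ in \cite{EG}. To our knowledge both problems have been open for non-cyclic $\G$ and $n\geq2$.

Our purpose is to settle them for every non-cyclic $\G$ and every $n$. We prove that {\em divisors generate the quantum cohomology of $S^{[n]}$} (Theorem~\ref{th_gen}), and that {\em the genus zero crepant resolution conjecture holds for $[\C^{2n}/\Gn]$} (Theorem~\ref{th_crc}). The change of variables is the characteristic map combined with the square root of the McKay weight. In particular the quantum product specializes, at explicit roots of unity, to the convolution of class functions on $\Gn$.

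The proof plays the two weights of \cite{FJW} against each other. A single product of vertex operators gives the quantum corrections when it is attached to a root. When it is attached to an irreducible character of $\G$, it is diagonal in the characters of $\Gn$. We deform the characteristic map so as to carry operators of the first kind to operators of the second kind. The eigenvalues then become series whose coefficients are polynomials in the power sums of contents of partitions. We compute the leading coefficients of these polynomials and show that they are linearly independent for surfaces of type $A$ with a fixed curve. A diagram of type $D$ or $E$ is covered by two such chains, and a rigidity property of eigenprojections allows us to combine them. Finally we evaluate the deformed characteristic map at the orbifold point by a hypergeometric computation on the axis of an affine Coxeter element.

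Several ingredients have antecedents. Polynomiality of eigenvalues was proved to first order for the quantum KdV hierarchy in \cite{IR}. Our formula for the leading coefficients resembles the inversion formula of \cite{KMZ}, and the rigidity argument is related to the coalescence phenomena of \cite{CDG}. Crepant resolutions are compared through $R$-matrices in \cite{BCR, PT}, and the affine Coxeter element was linked with $\G$ by Steinberg \cite{St}. The geometric results that we quote are collected in Sect.~\ref{s_geom}. We do not treat higher genus.

Sect.~\ref{s_wreath} and Sect.~\ref{s_geom} contain the algebraic and geometric background. Sect.~\ref{s_def} constructs the deformed characteristic map, and Sect.~\ref{s_A} studies it for chains of curves. Generation by divisors is proved in Sect.~\ref{s_DE}, and the crepant resolution conjecture in Sect.~\ref{s_mckay}. Throughout, $\ii=\sqrt{-1}$.

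\section{Wreath products and vertex operators}\label{s_wreath}

\subsection{The Fock space and the characteristic map}
Let $V$ be a finite dimensional complex vector space with a nondegenerate symmetric form. We write $\FF(V)=\bigoplus_n\FF_n(V)$ for the symmetric algebra on elements $a_{-k}(x)$ of degree $k>0$, linear in $x\in V$. It carries the Heisenberg operators, with
\[
 [a_k(x),a_l(y)]=k\delta_{k,-l}(x,y),
\]
and the form for which $a_k(x)^*=a_{-k}(x)$ and the vacuum has norm one.

Let $\g_0,\dots,\g_r$ be the irreducible characters of $\G$, with $\g_0$ trivial, and let $d_i$ be their degrees. They are an orthonormal basis of the space $R(\G)$ of class functions. We use the characteristic map \cite[Sect.~5]{FJW} to identify $\bigoplus_nR(\Gn)$ isometrically with $\RR=\FF(R(\G))$. The irreducible characters become the products of Schur functions
\[
 \chi^\la=\prod_a s_{\la^a}(\g_a),\qquad\la=(\la^0,\dots,\la^r),
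\]
the $a_{-k}(\g_a)$ being the power sums. Given $\rho_k\in R(\G)$, the algebra map $a_{-k}(x)\mapsto a_{-k}(\rho_kx)$ is multiplication by the class function $\prod\rho_k(c)$. Here the product runs over the cycles of an element of $\Gn$, of length $k$ and cycle product $c$.

\subsection{The McKay weight}
Let $\G\subset SU_2$ and let $\xi$ be $2\g_0$ minus the natural character. If $c$ has eigenvalues $e^{\pm2\pi\ii\theta_c}$ with $0\le\theta_c\le\frac12$, then $\xi(c)=4\sin^2\pi\theta_c$. Put
\begin{equation}\label{e_roots}
 \al_i=\sqrt\xi\,\g_i\qquad(0\le i\le r).
\end{equation}
Their Gram matrix is the matrix of the $\xi$-weighted form, which is the affine Cartan matrix \cite{Mc}. Thus $\al_1,\dots,\al_r$ are the simple roots of a root system, and $\sum_0^r d_i\al_i=0$. Their span $\h$ is orthogonal to the indicator function of the identity.

\subsection{Zero modes of two vertex operators}
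Let $\CT$ denote the constant term in $w$. For $\g\in V$ set
\begin{align*}
 \EE(\g,x)&=\frac{\CT\no{\exp\Bigl(\sum_{m\ne0}\frac{2\sinh(mx/2)}m\,a_m(\g)w^{-m}\Bigr)}-1}{4\sinh^2(x/2)}\\
 &=\sum_{j\ge0}\EE_j(\g)\frac{x^j}{j!}.
\end{align*}
The exponential is the normally ordered product of $X(-\g,e^{-x/2}w)$ and $X(\g,e^{x/2}w)$. The product formula for vertex operators \cite[Sect.~7, 8]{FJW} gives it two standard interpretations.

For a root $\al$, we regard $\FF(\h)$ as a subspace of the basic representation \cite{FK}, with $[e_\al,e_{-\al}]=\al$. Then
\begin{equation}\label{e_kappa}
 \EE(\al,x)=\sum_{k\in\mathbb Z}e^{kx}\kappa_{\al,k},\qquad
 \kappa_{\al,k}=\no{e_{-\al}(k)e_\al(-k)},
\end{equation}
and the sum is finite in each degree. For an irreducible character $\g_a$ we obtain a fermion bilinear (cf. \cite[Sect.~2]{OP2}). The operator $C_j^a=\EE_j(\g_a)$ multiplies $\chi^\la$ by
\[
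 C^a_j(\la)=\sum_{\square\in\la^a}\operatorname{content}(\square)^j .
\]
These numbers determine $\la$.

\subsection{Operators of finite order}
Let $\DD_d$ be the space of possibly infinite sums of degree preserving normally ordered monomials with at most $d$ Heisenberg factors. Then $\DD_d\DD_e\subset\DD_{d+e}$ and $[\DD_d,\DD_e]\subset\DD_{d+e-2}$. We have
\begin{equation}\label{e_top}
 \EE_j(\g)\equiv\frac{j!}{(j+2)!}\CT\no{\Bigl(\sum_{m\ne0}a_m(\g)w^{-m}\Bigr)^{j+2}}\pmod{\DD_{j+1}},
\end{equation}
with equality for $j=0,1$.

\begin{lemma}\label{l_diag}
If $X\in\DD_{b+2}$ acts diagonally on the $\chi^\la$, then $X$ is a polynomial in the $C^a_j$ of weight at most $b+2$, where $C_j^a$ has weight $j+2$.
\end{lemma}

\begin{proof}
Every $\chi^\la$ occurs in $\mathbf e=\exp\sum_aa_{-1}(\g_a)$, so $X$ is determined by $X\mathbf e$. Only the annihilation operators $a_1$ act nontrivially on $\mathbf e$. Hence $X\mathbf e=P\mathbf e$ for a polynomial $P$ of weight at most $b+2$, where $a_{-k}$ has weight $k+1$. The $C^a_j$ are algebraically independent \cite{KO}. So their monomials of weight at most $b+2$ span a space of the same dimension as the space of all such $P$.
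\end{proof}

\section{Quantum multiplication}\label{s_geom}

\subsection{Hilbert schemes}
If $\G$ is cyclic, possibly trivial, let $T=(\C^*)^2$ act on $S$ with weights $t_1,t_2$. We specialize these to numbers with $t_1t_2\hbar\ne0$, where $\hbar=t_1+t_2$. If $\G$ is not cyclic, let $T=\C^*$ act by scalars, so that $t_1=t_2=t$. By homogeneity we may and will take $t=\ii$ in this case.

Put $V=H_T^*(S)$ and $(x,y)=-\int_Sxy$. The exceptional curves $E_i$ are the simple roots $\al_i$, and $V=\C1\oplus\h$ with $(1,1)=-1/(|\G|t_1t_2)$. We have $H_T^*(S^{[n]})=\FF_n(V)$. The Poincar\'e pairing is $(-1)^n$ times the Fock space form, and the unit is $a_{-1}(1)^n/n!$. For non-cyclic $\G$ we identify $V$ with $R(\G)$ by (\ref{e_roots}), sending $1$ to the indicator function of the identity. This gives
\begin{equation}\label{e_ident}
 H_T^*(S^{[n]})=R(\Gn).
\end{equation}

The divisors are $D=c_1(\mathcal O^{[n]})$ and $D_x=a_{-1}(x)a_{-1}(1)^{n-1}/(n-1)!$. A curve of class $\beta$ which sweeps out $\sum m_iE_i$ is counted with weight $q^{D\cdot\beta}\prod s_i^{m_i}$. We write
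\[
 -q=e^{-u},\qquad s^\al=e^{-(\tau,\al)},\qquad s_i=s^{\al_i}\qquad(\tau\in V),
\]
and let $\pa_x$ be the derivative with respect to $\tau$ along $x\in V$. For an orthonormal basis $b_j$ of $V$, put $\varphi=\sum_{j,k\neq0}a_k(b_j)b_jw^{-k}$ and $N_k=\sum_ja_{-k}(b_j)a_k(b_j)$.

The next result is \cite[Corollary 2.2]{MO} and its extension to types $D$ and $E$ in \cite[Sect.~7]{MO}. The classical terms are written out by Lehn's formulas \cite{L}.

\begin{theorem}\label{th_MO}
Quantum multiplication by $D_x$ and by $-D$ is given by $\pa_x\Phi$ and $\pa_u\Phi$, where
\begin{align*}
 \Phi={}&\frac12\CT\no{(\tau\varphi,\varphi)}+\frac u6\CT\no{(\varphi\varphi,\varphi)}
 +\hbar\sum_{k>0}N_k\log\frac{\sinh(ku/2)}{k\sinh(u/2)}\\
 &+\hbar\sum_{\al>0}\sum_{k\in\mathbb Z}\kappa_{\al,k}\log(1-e^{-ku}s^\al).
\end{align*}
In particular the partial derivatives of $\Phi$ commute.
\end{theorem}

Away from the {\em walls} $s^\al=1$ we can expand $\Phi=\sum_bu^b\Phi_b$, and $\Phi_b\in\DD_{b+2}$ by (\ref{e_kappa}) and (\ref{e_top}). The operator $\pa_x\Phi_0$ is the derivation $a_{-k}(y)\mapsto k\,a_{-k}(x\star y)$, where
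\begin{equation}\label{e_star}
 x\star y=xy+\hbar\sum_{\al>0}\frac{s^\al}{1-s^\al}(x,\al)(y,\al)\al
\end{equation}
is the quantum product of $S$. For $t_1=t_2=t$, the classical product satisfies \cite{BGh}
\begin{equation}\label{e_cubic}
 (xy,y')=t\sum_{\al>0}(x,\al)(y,\al)(y',\al)\qquad(x,y,y'\in\h).
\end{equation}

\subsection{Orbifolds}\label{ss_orb}
With $B_m$ the Bernoulli polynomials, set
\[
 \St_\theta(x)=\exp\sum_{m\ge1}\frac{B_{2m}(\theta)}{2m(2m-1)}x^{2m-1}.
\]
We use the following consequence of Givental's theory \cite{Gi} and Tseng's quantum Riemann--Roch theorem \cite{T}; see also \cite{BCR, PT}.

Let $\XX$ be an orbifold with finitely many torus fixed points. Its big quantum differential equation $z\pa_y\psi=y\star\psi$ has a fundamental solution $G^\orb e^{U^\orb/z}$. Here $U^\orb$ is the diagonal matrix of canonical coordinates, and $G^\orb$ is a power series in $z$, the coordinates and the Novikov variables. At the origin the columns of $G^\orb$ are the normalized idempotents, transformed by an operator which is scalar on each twisted sector of each fixed point. Suppose that the group element has eigenvalues $e^{2\pi\ii\theta}$, $0\le\theta<1$, on tangent lines of weights $w$, and that they are stable under inversion for each weight. Then the scalar is $\prod\St_\theta(z/w)^{-1}$.

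We need two cases. In both, the identity $\sum_{l=0}^{k-1}B_m(\frac{\theta+l}k)=k^{1-m}B_m(\theta)$ evaluates the contribution of a $k$-cycle.

(a) Let $\XX=[\C^{2n}/\Gn]$ with $\G$ non-cyclic. Identify the unit of the sector of a conjugacy class with $t^{\mathrm{age}}$ times its indicator function. The orbifold cohomology becomes $R(\Gn)$ with the convolution product and $(-1)^n$ times the standard form. The idempotents are multiples of the $\chi^\la$, and $G^\orb$ at the origin is
\begin{equation}\label{e_rho}
 a_{-k}(x)\mapsto a_{-k}(\rho(z/k)x),\qquad\rho(z)(c)=\St_{\theta_c}(z/t)^{-2}.
\end{equation}

(b) Let $\XX=[S^n/S_n]$ with $\G$ cyclic and $t_1,t_2$ generic. By \cite{CG}, and \cite{BG} for $r=0$, the natural identification of its cohomology with $\FF_n(V)$, rescaled by a power of $\ii$ according to the age, turns the divisor operators into those of Theorem~\ref{th_MO}. The coordinate of the twisted divisor is $\pm\ii u$. At the origin the ring is a sum of class algebras of products of symmetric groups, and $G^\orb:\RR\to\FF(V)$ is
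\begin{equation}\label{e_stir}
 a_{-k}(\g_a)\mapsto\St_0\Bigl(\frac z{kw_a}\Bigr)^{-1}\St_0\Bigl(\frac z{k(\hbar-w_a)}\Bigr)^{-1}a_{-k}(v_a).
\end{equation}
Here $v_a$ is a vector of norm one supported at the fixed point $p_a\in S$. The tangent weights at $p_a$ are $w_a=(r+1)t_1-a\hbar$ and $\hbar-w_a$, for $0\le a\le r$.

\section{A deformation of the characteristic map}\label{s_def}

\subsection{Frames}
Call $s\in\C^r$ {\em regular} if two conditions hold. Near $s$ the operator valued form $d\tau\star$ has logarithmic poles along a normal crossing divisor, possibly empty. Its values on logarithmic vector fields have $r+1$ distinct joint eigenvalues at $s$. Off the walls this means that $(V,\star)$ is semisimple. The eigenvalues $df_a$ are then its characters, so they are linearly independent on $V$.

\begin{lemma}\label{l_frame}
Near a regular point the equation $z\pa_x\psi=x\star\psi$ has solutions $R_a(z)e^{f_a/z}$, $0\le a\le r$, where $R_a(z)\in V[[z]]$ has holomorphic coefficients and the $v_a=R_a(0)$ are orthonormal eigenvectors. Each $R_a$ is unique up to a constant factor in $\pm1+z\C[[z]]$.
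\end{lemma}

\begin{proof}
Choose a logarithmic vector field which separates the eigenvalues. The usual recursion in $z$ diagonalizes the equation in this direction, and by flatness in all directions. On the $a$-th line the connection form is $df_a+\sum_{m\ge1}z^m\omega_m$, with $\omega_m$ closed and logarithmic. Its residues are eigenvalues of the residues of $d\tau\star$, so they do not depend on $z$. Thus the $\omega_m$ are holomorphic and can be integrated. Pairing the equation with $v_a$ gives $(v_a,dv_a)=0$, which allows the normalization.
\end{proof}

We call such a system $(R_a)$ a {\em frame}. It defines an algebra map
\[
 G_0:\RR[[z]]\to\FF(V)[[z]],\qquad a_{-k}(\g_a)\mapsto a_{-k}(R_a(z/k)).
\]
With $U_0=\sum_af_aC_0^a$, the operator $G_0e^{U_0/z}$ solves $z\pa_x\psi=(\pa_x\Phi_0)\psi$.

\subsection{The operators $G$ and $U$}
The space $\mathfrak g=\prod_{b\ge1}u^b\DD_{b+2}$ is a pronilpotent Lie algebra.

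\begin{proposition}\label{p_normal}
Given a frame, there are unique series $G=G_0+O(u)$ in $u,z$ and $U=\sum_{b\ge0}u^bU_b$ in $u$ alone such that
\begin{equation}\label{e_gauge}
 z\,\pa G=(\pa\Phi)G-G\,\pa U
\end{equation}
holds for $\pa=\pa_u$. We have $U_b\in\DD_{b+2}$ and $G=G_0e^X$ with $X\in\mathfrak g[[z]]$. Moreover (\ref{e_gauge}) holds for $\pa=\pa_x$, and $[\pa_uU,\pa_xU]=0$.
\end{proposition}

\begin{proof}
At order $u^{b-1}$ the equation expresses $b(zG_b+G_0U_b)$ through earlier terms. Setting $z=0$ determines $U_b$, and then $G_b$. For existence, put $K=G_0^{-1}(u\pa_u\Phi)G_0\in\mathfrak g[[z]]$ and solve
\begin{equation}\label{e_X}
 e^{-X}Ke^X-ze^{-X}u\pa_ue^X=u\pa_uU
\end{equation}
in $\mathfrak g[[z]]$ by the same recursion.

Let $A=G^{-1}((\pa_x\Phi)G-z\pa_xG)$. It equals $\pa_xU_0$ at $u=0$, and flatness gives
\[
 z(\pa_uA-\pa_u\pa_xU)=[\pa_uU,A].
\]
Suppose $A\equiv\pa_xU$ modulo $u^b$. At order $u^{b-1}$ the right side is independent of $z$, while the left side is divisible by $z$. Both vanish, and induction finishes the proof.
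\end{proof}

The coefficients of $G$ and of $U-U_0$ are holomorphic in $s$ off the walls. We call the frame {\em diagonalizing} if all $U_b$ are diagonal in the basis $\chi^\la$. This property is preserved by analytic continuation and by changes of sign. When it holds, setting $z=0$ in (\ref{e_gauge}) shows that the joint eigenvalues of $d\Phi$ are the diagonal entries $dU(\la)$. Lemma~\ref{l_diag} then gives
\begin{equation}\label{e_cb}
 U_b=\sum_ac_b^a\,C_b^a+\bigl(\text{a polynomial in the }C_j^a,\ j<b\bigr)
\end{equation}
for some functions $c_b^a$, with $c_0^a=f_a$.

\subsection{The leading coefficients}
Write $1=\sum_a\vartheta_a(z)R_a(z)$ and $\vartheta_a(z)=\sum_m\vartheta_{a,m}z^m$.

\begin{proposition}\label{p_inverse}
For a diagonalizing frame the series
\[
 \Lambda_a(I)=\sum_{b\ge1}c_b^aI^b,\qquad A_a(\ep)=\sum_{m\ge0}\vartheta_{a,m}\frac{\ep^{m+1}}{(m+1)!}
\]
are inverse to each other under composition.
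\end{proposition}

\begin{proof}
Let $\varpi:\mathfrak g\to\mathfrak g$ retain, at order $u^b$, the monomials with one creation and $b+1$ annihilation operators. Every nonconstant monomial contains a creation operator, and the top part of a commutator comes from single contractions. Hence $\varpi$ is a Lie homomorphism. Applying it to (\ref{e_X}) shows that $\bar G=G_0e^{\varpi X}$ intertwines the equations in $u$ defined by $\varpi(U-U_0)$ and $\varpi(\Phi-\Phi_0)$.

Attach the vector $\exp\sum_ka_{-k}(y_k)/k$ to $y(w)=\sum_{k>0}y_kw^k$. The image of $\varpi$ acts on these vectors by vector fields, so $\bar G$ acts by a substitution. By (\ref{e_top}) and (\ref{e_cb}), the first equation becomes, for $y=\sum\eta_a\g_a$,
\[
 z\pa_u\eta_a=\eta_a\Lambda_a'(u\eta_a)\,w\pa_w\eta_a .
\]
Since $(\al,1)=0$, the second equation preserves the series $y=\ep(w)1$. On them it reads $z\pa_u\ep=\ep\,w\pa_w\ep$. The coefficient of each $w^k$ in these flows and substitutions is polynomial in $u$, so we may put $u=1$.

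Choose the solution $\ep$ which equals $w$ at $u=1$. By the method of characteristics its initial value $\sum\ep_kx^k$ is inverse to $x=\ep e^{\ep/z}$. Apply $\bar G^{-1}$ and take the $a$-th component. At $u=1$ we get a series $\eta(w)\in w\C[[w,z]]$. At $u=0$ we get
\[
 \eta^0(x)=\sum_k\vartheta_a(z/k)\ep_kx^k=\sum_m\vartheta_{a,m}\bigl(z(x\pa_x)^{-1}\bigr)^m\ep .
\]
As $z\,dx/x=(1+z/\ep)d\ep$, this is a series $A(\ep,z)\in\ep\C[[\ep,z]]$ with $A(\ep,0)=A_a(\ep)$.

The characteristics of the first equation give $\eta(w)=\eta^0(we^{\Lambda_a(\eta)/z})$. Define $\tilde\ep=w+O(w^2)\in\C[[w,z]]$ by $A(\tilde\ep,z)=\eta(w)$. Then $\tilde\ep e^{\tilde\ep/z}=we^{\Lambda_a(\eta)/z}$, that is,
\[
 \Lambda_a(A(\tilde\ep,z))-\tilde\ep=z\log(\tilde\ep/w).
\]
It remains to set $z=0$.
\end{proof}

\section{Chains of rational curves}\label{s_A}

In this section $\G$ is cyclic of order $N=r+1$.

\subsection{The standard frame}\label{ss_std}
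Write $\tau=\tau_*1+(\tau_0,\dots,\tau_r)$ with $\sum\tau_i=0$ and $(\tau,\al_i)=\tau_{i-1}-\tau_i$. We use the one-dimensional mirror of $S$ (cf. \cite{BCR}),
\[
 f=\tau_*-Nt_1y+\hbar\sum_{i=0}^r\log(1-e^{y+\tau_i}).
\]
For generic $s$ it has $N$ nondegenerate critical points $y_a$ modulo $2\pi\ii$, with critical values $f_a$. Consider the formal stationary phase expansions
\begin{equation}\label{e_int}
 I_a=\frac{\St_0(z/\hbar)}{\sqrt{-2\pi\hbar z}}\int_{y_a}e^{-f/z}dy=\vartheta_a(z)e^{-f_a/z}.
\end{equation}
For $N=1$ this is a beta integral, and Stirling's formula gives
\begin{equation}\label{e_beta}
 \vartheta_0(z)=(-t_1t_2)^{-1/2}\St_0(z/t_1)\St_0(z/t_2).
\end{equation}

Let $s_j\to0$, where $w_j\ne0$, so that $E_j$ is not fixed pointwise. In the coordinates $y+\tau_{j-1}$ and $y+\tau_j$, the function $f$ tends, up to affine functions of $\tau$, to the mirrors of the two chains left by deleting $E_j$. Hence the $\vartheta_a$ extend holomorphically to such boundary points and restrict to the series of the shorter chains, as long as the latter have nondegenerate critical points.

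\begin{proposition}\label{p_A}
The basis $R_a(z)$ dual to the linear forms $x\mapsto-ze^{f_a/z}\pa_xI_a$ is a diagonalizing frame, and $1=\sum_a\vartheta_aR_a$.
\end{proposition}

We call it the {\em standard} frame.

\begin{proof}
The admissible parameters $(t_1,t_2,s)$ form a connected manifold, and everything is holomorphic on its covering. So we may take $t_1,t_2$ generic and $s$ near $0$.

Put $\phi_i=e^{y+\tau_i}/(1-e^{y+\tau_i})$. Then $\pa_xf=x_*-\hbar\sum x_i\phi_i$ and $f_y=-Nt_1-\hbar\sum\phi_i$. For the positive root $\al$ given by $i<j$ we have
\[
 \phi_i\phi_j=-\phi_j+\frac{s^\al}{1-s^\al}(\phi_i-\phi_j).
\]
Consequently there is a product $*$ on $V$ such that
\[
 \pa_xf\,\pa_{x'}f-\pa_{x*x'}f=Kf_y,\qquad K=-\hbar\sum_ix_ix'_i\phi_i+\text{const},
\]
and $*$ depends on $s$ as in (\ref{e_star}). At $s=0$ the value of $\pa_{\al_i}f$ at $y_a$ is $w_a$ for $i=a+1$, is $\hbar-w_a$ for $i=a$, and is zero otherwise. These are the restrictions of $E_i$ to $p_a$, so $*=\star$.

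Since $\pa_x\pa_{x'}f=\pa_yK$, integration by parts gives $z\pa_x\pa_{x'}I_a=-\pa_{x\star x'}I_a$. Thus the $R_ae^{f_a/z}$ solve the equation of Lemma~\ref{l_frame}. The norm of $R_a(0)$ is constant, and it equals one at $s=0$ by (\ref{e_beta}). Taking $x=1$ gives the expansion of the unit.

By (\ref{e_beta}), $G_0$ agrees with (\ref{e_stir}) at $s=0$. A solution of $z\pa_x\psi=(\pa_x\Phi_0)\psi$, expanded in $s$ over $\C((z))$, is determined by its leading term. Hence $G_0e^{U_0/z}$ is the restriction to $u=0$ of the solution in Sect.~\ref{ss_orb}(b). Neither $G_0$ nor $G^\orb$ contains negative powers of $z$, so the factors agree separately. The uniqueness in Proposition~\ref{p_normal} now gives $U=U^\orb$, which is diagonal.
\end{proof}

\subsection{Two power series}

\begin{lemma}\label{l_series}
Let $I(F)=F+O(F^2)$ solve $F(1-F)I''=\frac5{36}I$, and let $F(I)$ be the inverse series. For every $b\ge1$ the coefficients $e_b$ and $e_b'$ of $I^b$ in $F$ and in $F(1-F)$ are nonzero.
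\end{lemma}

\begin{proof}
Put $m=5/36$ and, in this proof only,
\begin{gather*}
 M=-F'',\qquad w=\frac M{F'},\qquad x=\frac1I-\frac{F'}F,\qquad y=\frac{F'}{1-F},\\
 d=w-2x,\qquad Z=x+y-2w,\qquad W=Z-3w.
\end{gather*}
The equation reads $w=mIF'^2/(F(1-F))$. Differentiation gives $w'=wZ$, $y'=y(y-w)$ and $x'=d/I-x(x+d)$. Therefore
\begin{gather*}
 M'=M(W+2w),\qquad Id'+2d=I\bigl(wZ+2x(x+d)\bigr),\\
 W'=(W+d)Z+2(x+d)^2+d/I .
\end{gather*}
The constant terms of $M,w,x,d,W$ are $m,m,m/2,0,3/8$.

Suppose $w,x,d,W$ have nonnegative coefficients up to degree $k$. The equations give the same up to degree $k+1$ for $w,d,W,M$, in this order. Then $1-F/I$ is nonnegative up to degree $k+2$, so $x=-(\log(F/I))'$ is nonnegative up to degree $k+1$. By induction all these series are nonnegative. The equation for $M$ shows that all its coefficients are positive, so $e_b<0$ for $b\ge2$.

Next we have
\[
 (F(1-F))'''=4MF'+6M(1-F)w+2MFx+M(W+w+d).
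\]
The logarithmic derivatives of $MF'$ and $M(1-F)w$ are $W+w$ and $W+x$, so these two series have positive coefficients. The series $Fx=F/I-F'$ is nonnegative. Hence $e_b'>0$ for $b\ge3$. Finally $e_1=e_1'=1$ and $e_2'=-1-m/2$.
\end{proof}

\subsection{Chains with a fixed curve}

\begin{proposition}\label{p_indep}
Suppose $Nt_1=m_1\hbar$ and $Nt_2=m_2\hbar$ with integers $m_1,m_2\ge2$. For the standard frame and any $b\ge0$, no nontrivial linear combination of $c_b^0,\dots,c_b^r$ is constant in $\tau$.
\end{proposition}

\begin{proof}
For $b=0$ this is the independence of the $df_a$. Let $b\ge1$. Here $f=\hbar\log g$, where $g$ is a Laurent polynomial in $Y=e^y$ with exponents from $-m_1$ to $m_2$. By Proposition~\ref{p_inverse}, scaling $g$ and translating $y$ do not change $c_b^a$. So we may let $g$ range over all generic polynomials of this shape. The pairs $(g,Y)$ with $g_y(Y)=0$ form a vector bundle over $\C^*$. Hence monodromy is transitive on the critical points, and it permutes the $c_b^a$ up to sign.

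We first find a suitable degenerate $g$. The derivative $g_y$ is an arbitrary Laurent polynomial of our shape without constant term. Among those with a double zero at $Y=1$ is
\[
 Y^{-1}-3Y+2Y^2=Y^{-1}(Y-1)^2(2Y+1),
\]
for which $\pa_y^3g(0)=6$ and $\pa_y^4g(0)=12$. By Bertini's theorem and this example, a general one has only simple zeros besides $Y=1$, and these two derivatives are nonzero. Its extreme coefficients are nonzero too, since a double zero can be arranged using $Y^{\pm1}$ alone. Choose the constant term of $g$ so that no critical value vanishes.

Deform $g$ by multiples of $Y$. By \cite{CFU}, there are a local coordinate $x$ and a parameter $\beta=\delta^2$ such that
\[
 f=\text{const}+p,\qquad p=\frac{x^3}3-\beta x,\qquad dy=\Omega\,(1+\kappa x+O(x^2,\beta))\,dx .
\]
Here $\Omega\ne0$, and $\kappa\ne0$ because $\pa_y^4f(0)\ne0$. Near the critical point $x=\delta$ put $h=p(\delta)+\ep$ and
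\[
 J_j=\int x^j\sqrt{h-p}\,dx,\qquad P_j=\pa_hJ_j,
\]
integrating between the two nearby zeros of $h-p$. Taking the Laplace transform in $\ep$ shows that $A_a$ is a constant multiple of $J_0+\kappa J_1$, up to terms of relative order $\delta^2$ for fixed $\ep/\delta^3$.

Integrating the exact forms $d(x^j\sqrt{h-p})$ for $j=0,1,2$ gives
\[
 5J_0=6hP_0+4\beta P_1,\qquad 7J_1=6hP_1+4\beta^2P_0 .
\]
Differentiating both in $h$ and eliminating $P_1$ gives $(16\beta^3-36h^2)\pa_h^2J_0=5J_0$. So the inverse of $I=J_0(h)$ is
\[
 h_0=\tfrac23\delta^3\bigl(2F(cI\delta^{-5/2})-1\bigr),\qquad c\ne0,
\]
with $F$ as in Lemma~\ref{l_series}. Since $\pa_\beta J_0=P_1$, we have $\pa_\beta h_0=-P_1/P_0$. The first correction to the inverse is therefore
\[
 -\kappa\frac{J_1}{P_0}=\frac{3\kappa}7\pa_\beta\Bigl(h_0^2-\frac49\beta^3\Bigr)=-\frac{16\kappa}{21}\pa_\beta\bigl(\beta^3F(1-F)\bigr).
\]
By Proposition~\ref{p_inverse}, the coefficients $c_b^a$ at $x=\pm\delta$ are nonzero constant multiples of
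\[
 \delta^{3-5b/2}\Bigl(e_b\pm\frac{5b-12}7\,\kappa\,e_b'\,\delta+O(\delta^2)\Bigr).
\]
By Lemma~\ref{l_series}, a nontrivial combination of these two has order $3-5b/2$ or $4-5b/2$ in $\delta$. Neither number is a nonnegative even integer. The other $c_b^a$ are holomorphic in $\delta^2$. Thus a constant combination cannot involve the two colliding critical points. By transitivity it is trivial.
\end{proof}

\section{The quantum spectrum in types $D$ and $E$}\label{s_DE}

From now on $\G$ is not cyclic.

\subsection{Positivity}
\begin{lemma}\label{l_pos}
For $|s_i|=|q|=1$, away from their poles, the operators $\pa_u\Phi$ and $\pa_x\Phi$ with $x$ real are real and symmetric for a positive definite form.
\end{lemma}

\begin{proof}
As $t=\ii$, the form is positive on the real span of $1$ and the roots. The components of $(xy,y')$ which involve $1$ are real. By (\ref{e_cubic}), the other components contribute $\frac\hbar2\sum\kappa_{\al,k}((\tau,\al)+ku)$ to $\Phi$. This converts the last logarithm in Theorem~\ref{th_MO} into $\log(2\sinh\frac12((\tau,\al)+ku))$. The $N_k$ and $\kappa_{\al,k}$ are real symmetric, and $\hbar\coth$ is real on the imaginary axis.
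\end{proof}

\subsection{Two boundary strata}
The Dynkin diagram has a central vertex and three arms, of lengths $\ell_1,\ell_2,\ell_3\ge1$. The torus fixes the central curve, with normal weight $\hbar$. On the $j$-th arm it has further isolated fixed points with weights $(-k\hbar,(k+1)\hbar)$, $1\le k\le\ell_j$.

Let $\Sigma_j\subset\C^r$ be the locus where the $s_i$ of the $j$-th arm vanish. On $\Sigma_3$, localization splits $V$ as $V'\oplus\C^{\ell_3}$. Here $V'$ is the cohomology of the type $A$ surface formed by the remaining curves, and its weights are those of Proposition~\ref{p_indep} with $m_i=\ell_i+1$. The surviving roots lie in $V'$. Hence the operators of Theorem~\ref{th_MO} split into those of this surface and of $\ell_3$ copies of $\C^2$. The same applies to $\Sigma_2$.

Fix $s^*\in\Sigma_1\cap\Sigma_2\cap\Sigma_3$ with central coordinate different from $0$ and $1$. It is regular, since $(V,\star)$ is there the product of the semisimple algebra of $T^*\mathbb P^1$ with copies of $\C$. Choose the frame near $s^*$ whose value at $s^*$ is the sum of the standard frames of these factors. By Sect.~\ref{ss_std} and the uniqueness in Lemma~\ref{l_frame}, it restricts on $\Sigma_2$ and $\Sigma_3$ to sums of standard frames.

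For $j=2,3$ let $\mathcal A_j$ be the set of indices $a$ belonging to the summand $V'$ on $\Sigma_j$. Then $\mathcal A_2\cup\mathcal A_3=\{0,\dots,r\}$. Propositions \ref{p_normal}, \ref{p_A} and \ref{p_indep} give the following.

\begin{lemma}\label{l_strata}
On $\Sigma_j$, $j=2,3$, the operator $U$ is diagonal. The $c_b^a$ with $a\in\mathcal A_j$ are linearly independent modulo constants as functions on $V'$, and the other $c_b^a$ are constant on $V'$. In particular the eigenvalues $\pa_xU(\la)$, $x\in V'$, determine $\la^a$ for $a\in\mathcal A_j$.
\end{lemma}

For the last assertion, apply (\ref{e_cb}) to the factor $V'$ at the first order $b$ where some $C_b^a$ differs.

\subsection{Rigidity of eigenprojections}
Fix $n$. Let $B$ be the open subset of $\C^r\times\C^*$, with coordinates $(s,q)$, on which the divisor operators are regular. By Lemma~\ref{l_pos} they are generically diagonalizable. Let $P_i$ be the generic joint eigenprojections, so that $d\Phi=\sum_i\omega_iP_i$ with distinct one-forms $\omega_i$. Put $g=G_0|_{z=0}$.

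\begin{proposition}\label{p_rigid}
The $P_i$ are holomorphic near $o=(s^*,-1)$. On $q=-1$ the operators $g^{-1}P_ig$ are independent of $s$.
\end{proposition}

\begin{proof}
Let $B'$ be the normalization of $B$ in the Galois extension generated by the entries of the $P_i$, and let $o'\in B'$ lie over $o$. The coefficients of $\omega_i$ in the basis $d\log s_l$, $du$ are regular on $B'$. Differentiating $(d\Phi)P_i=\omega_iP_i$ and multiplying by $P_j$ gives
\[
 d\omega_i=0,\qquad(\omega_i-\omega_j)\wedge P_j\,dP_i=0 .
\]
This has the following consequence for a prime divisor $Y$ on a normal model of $B'$, at whose generic point all the projections are regular.

\smallskip
$(*)$ {\em If $i\ne j$ and $\omega_i-\omega_j$ is regular along $Y$ and pulls back to zero on $Y$, then $P_j\,dP_i$ pulls back to zero on $Y$.}
\smallskip

Indeed, near a general point of $Y$ we have $\omega_i-\omega_j=d(\zeta^k)$ for a local equation $\zeta$ of $Y$. So $P_j\,dP_i$ is a multiple of $d\zeta$.

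Near $o$ the space $\FF_n(V)$ splits holomorphically into {\em blocks}, according to the distinct eigenvalues $\sum_an_adf_a$ of the $\pa_x\Phi$ at $o$. Near $o'$ each $P_i$ lies in one block. On $q=-1$ the blocks are the images under $g$ of the joint eigenspaces of the $C_0^a$.

Let $Y$ be a component of $q=-1$ in $B'$ through $o'$. On the compact torus the $P_i$ are orthogonal projections by Lemma~\ref{l_pos}. So the symmetric functions in $i$ of any matrix entry are bounded there, and cannot have a pole along $q=-1$. Thus the $P_i$ are regular at the generic point of $Y$.

By $(*)$, $P_j\,dP_i=0$ on $Y$ for $i\ne j$ in the same block. Since $\sum_j P_j=1$, the block diagonal part of $dP_i$ vanishes on $Y$. The block diagonal part of $g^{-1}dg$ also vanishes, because $(v_a,dv_a)=0$. Hence $g^{-1}P_ig$ is constant on each branch of $Y$ at $o'$. In particular $P_i$ has a finite limit at $o'$ along such a branch.

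Regard $(P_i)$ as a rational map to an affine space, embedded in a projective space, and let $Z$ be the closure of its graph. The fibre of $Z\to B'$ over $o'$ is connected by Zariski's main theorem. We have just found a finite point in it. If it is not this single point, it contains a curve through the point. Let $\tilde Y$ be a divisor of the normalized blow-up of this curve which dominates the curve. The $P_i$ are generically regular on $\tilde Y$, and not all constant on it.

For $i,j$ in different blocks, $P_j\,dP_i=0$ on $\tilde Y$, since the block projections are constant there. For $i\ne j$ in one block, the coefficients of $d\log s_l$ in $\omega_i-\omega_j$ vanish at $o'$, and $u=0$ on $\tilde Y$. So $(*)$ applies. It follows that every $dP_i$ vanishes on $\tilde Y$, a contradiction.

The fibre is therefore one finite point, and by normality the $P_i$ are regular at $o'$. Their values there are nonzero orthogonal idempotents, hence distinct. So $o'$ has trivial stabilizer in the Galois group, and $B'\to B$ is a local isomorphism at $o'$.
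\end{proof}

\subsection{Generation by divisors}

\begin{theorem}\label{th_gen}
Let $\G\subset SU_2$ be finite and not cyclic. For every $n$, quantum multiplication by divisors on $H_T^*(S^{[n]})$ is generically diagonalizable with simple joint spectrum. Near $o$ the eigenlines specialize on $q=-1$ to the lines spanned by the $g\chi^\la$. The divisors generate the quantum cohomology ring over $\C(q,s)$.
\end{theorem}

\begin{proof}
Let $P_i^0$ be the constant operator $g^{-1}P_ig|_{q=-1}$. Take a general point of $\Sigma_j$ near $s^*$. There $G|_{z=0}$ conjugates the $\pa_x\Phi$, $x\in V'$, to the diagonal operators $\pa_xU$ over $\C[[u]]$. By Proposition~\ref{p_rigid}, $P_i$ is a power series in $u$, and its image lies in one joint eigenspace. By Lemma~\ref{l_strata}, the image of $P_i^0$ lies in the span of those $\chi^\la$ with prescribed $\la^a$ for $a\in\mathcal A_j$. Taking $j=2$ and $j=3$ prescribes all of $\la$. So $P_i$ has rank one.

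The algebra generated by the divisor operators thus has dimension $\dim\FF_n(V)$, and is the whole ring.
\end{proof}

\begin{proposition}\label{p_DE}
The frame chosen near $s^*$ is diagonalizing.
\end{proposition}

\begin{proof}
Suppose $U_0,\dots,U_{b-1}$ are diagonal, so that they have the form (\ref{e_cb}). Let $e$ be the $(\la,\mu)$ entry of $U_b$, where $\la\ne\mu$. Let $k$ be least such that $C_k^a(\la)\ne C_k^a(\mu)$ for some $a$.

Assume $k<b$ and put $\Delta=U_k(\la)-U_k(\mu)$. The coefficient of $u^{b+k-1}$ in the $(\la,\mu)$ entry of $[\pa_uU,\pa_xU]=0$ is
\[
 k\,\Delta\,\pa_xe-b\,e\,\pa_x\Delta=0 .
\]
If $k=0$ this gives $e=0$. If $k>0$, Lemma~\ref{l_strata} provides a stratum on which $\Delta$ is not identically zero while $e$ is. The equation says that $e^k/\Delta^b$ is constant, so again $e=0$.

Assume $k\ge b$. By Theorem~\ref{th_gen}, $\pa_uU$ has an eigenvector $\chi^\mu+O(u)$. Modulo $u^{b-1}$ the operator $\pa_uU$ is diagonal, and its entries at $\la$ and $\mu$ both equal the eigenvalue. The $\la$ component of the eigenvector equation at order $u^{b-1}$ is therefore $be=0$.
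\end{proof}

\section{The quantum McKay correspondence}\label{s_mckay}

\subsection{Frames on a wall}
Consider the alcove of imaginary $\tau\in\h$ with $0<(\tau,\al)/2\pi\ii<1$ for all $\al>0$. Its walls correspond to $\al_0,\dots,\al_r$.

Take a point of its closure whose walls, if any, are mutually orthogonal. The residues $\hbar\,\al_i\otimes\al_i$ and the operators $x\star$, for $x$ orthogonal to these $\al_i$, span a space of dimension $r+1$, as one sees by applying them to $1$. They commute, and they are diagonalizable by Lemma~\ref{l_pos}. So the point is regular. Continuing the frame of Proposition~\ref{p_DE}, we obtain a diagonalizing frame on the alcove, holomorphic at all such points.

\begin{lemma}\label{l_wall}
On the wall of a root $\al$, the member of this frame for which $df_a$ has a pole equals $\pm\St_{1/2}(z/\hbar)^{-1}\al/\sqrt2$.
\end{lemma}

\begin{proof}
It is enough to consider $\al>0$ and a general point of the wall. There $R_a$ is an eigenvector of the residue. So up to sign $R_a=h(z)\al/\sqrt2$ with $h(0)=1$.

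Let $\mu=-\log s^\al$ be the local equation of the wall. Replace $u$ by $\mu u$ and let $\mu\to0$. Then $\Phi-\Phi_0$ tends to $\hbar\sum_k\kappa_{\al,k}\log(1+ku)$, which preserves $\FF(\C\al)$. The recursion of Proposition~\ref{p_normal} passes to the limit. So on $\FF(\C\al)$ this operator, with the initial value $a_{-k}(\g_a)\mapsto h(z/k)a_{-k}(\al/\sqrt2)$, has a diagonal $U$.

This property determines $h$. Let $\tilde h$ be another solution, put $h_1=\tilde h/h$, and work in degree two. The operator $C=G_0^{-1}\tilde G_0$ multiplies $a_{-1}^2$ by $h_1(z)^2$ and $a_{-2}$ by $h_1(z/2)$. Normalizing $U_0=\tilde U_0=0$, the matrix
\[
 G^{-1}\tilde G=e^{U/z}Ce^{-\tilde U/z}
\]
has no negative powers of $z$. In the Schur basis its diagonal entries give $U=\tilde U$. The two entries of $U$ differ at order $u$, so the off-diagonal entries give $h_1(z)^2=h_1(z/2)$. Hence $h_1=1$.

By Proposition~\ref{p_A} we may therefore compute $h$ from (\ref{e_int}) with $N=2$. Put $\sigma=\hbar/z$. As $\mu\to0$ the integral becomes a multiple of $\mu^{1-2\sigma}\int_{-1}^1(1-Y^2)^{-\sigma}dY$. Differentiating in $\mu$ shows that $1/h$ is $\St_0(1/\sigma)$ times the normalized asymptotic series of $\Gamma(1-\sigma)/\Gamma(\frac12-\sigma)$. This equals $\St_{1/2}(1/\sigma)$.
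\end{proof}

\subsection{The Coxeter axis}
Define the point $\tau_\G$ of the alcove by $(\tau_\G,\al_i)=2\pi\ii\,d_i/|\G|$ for $1\le i\le r$.

\begin{proposition}\label{p_axis}
Up to numbering and signs, the frame at $\tau_\G$ is $R_i(z)=\rho(z)\g_i$, with $\rho$ as in (\ref{e_rho}).
\end{proposition}

\begin{proof}
The group $\G$ contains $-1$. The signs $\ep_i=\g_i(-1)/d_i$ divide the affine diagram into two sets $I_\pm$ of mutually orthogonal roots. Consider the line $\tau(x)$ in $\h$ given by
\[
 (\tau(x),\al_i)=\frac{2\pi\ii\,d_i}{|\G|}\Bigl(1-\frac{2\ep_ix}\pi\Bigr).
\]
The formula also holds for $i=0$ after adding $2\pi\ii$ to the left side, because $\sum d_i^2=|\G|$ and $\sum\ep_id_i^2=0$. So the line lies in the alcove for $|x|<\pi/2$, and meets the walls $I_\pm$ at $x=\pm\pi/2$. Its direction is proportional to $\sum_{I_+}d_i\al_i=-\sum_{I_-}d_i\al_i$. Thus the product of the reflections in $I_+$, or in $I_-$, reverses the line. Under the dihedral group so generated, the segment $|x|\le\pi/2$ covers the line. Hence the line meets walls only at $x=m\pi/2$ with $m$ odd.

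Let $M(x)=\tau'(x)\star$. By (\ref{e_star}), (\ref{e_cubic}) and the partial fraction expansion of $\coth$, its component from $\h$ to $\h$ is the symmetric sum
\begin{equation}\label{e_M}
 \hbar\sum_{m\text{ odd}}\frac{\Pi_m}{x-m\pi/2}.
\end{equation}
Here $\Pi_m$ is the sum of $\al\otimes\al$ over the walls through $\tau(m\pi/2)$.

Multiplication by $2-\xi$ is symmetric and exchanges the spans of the $\g_i$ for $i\in I_+$ and $i\in I_-$. So $R(\G)$ is an orthogonal sum of the kernel and of planes with orthonormal bases $f_\pm$, taken from these two spans, such that
\[
 (2-\xi)f_\pm=2\cos(2\pi\theta)f_\mp,\qquad0\le\theta<\tfrac14 .
\]
We treat a vector of the kernel as the case $\theta=\frac14$, by giving it an auxiliary partner. The functions $b_1=(f_+-f_-)/\sqrt2$ and $b_2=(f_++f_-)/\sqrt2$ are supported on the classes with $\theta_c=\frac12-\theta$ and $\theta_c=\theta$ respectively.

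Measure angles from $b_1$ towards $b_2$. The vectors $\pm\sqrt\xi f_\pm$ have length $\sqrt2$ and angles $\pm\pi\theta$. By the dihedral symmetry, $\Pi_m$ is twice the projection to the line at angle $m\pi\theta$. Put $\nu=2\theta-\frac12$. For $\theta>0$ we have
\[
 \sum_{m\text{ odd}}\frac1{x-m\pi/2}=-\tan x,\qquad
 \sum_{m\text{ odd}}\frac{e^{2\pi\ii m\theta}}{x-m\pi/2}=\frac{e^{\ii(2\nu x-\pi/2)}}{\cos x}.
\]
Let $v_+$ and $v_-$ be the vectors of norm one at angles $\nu x+\pi/4$ and $\nu x+3\pi/4$. Then (\ref{e_M}) gives
\begin{equation}\label{e_eig}
 Mv_\pm=-\hbar\,\frac{\sin x\pm1}{\cos x}\,v_\pm,\qquad v_\pm(0)=f_\pm .
\end{equation}
For $\theta=0$ we have $b_2=\sqrt{|\G|}\cdot1$, so that $Mb_2=\sqrt{|\G|}\,\tau'=-\hbar b_1$. Also $(Mb_1,b_1)=-2\hbar\tan x$ by (\ref{e_M}). Thus (\ref{e_eig}) holds in this plane too.

Put $X=(1-\sin x)/2$, $\sigma=\hbar/z$ and $H={}_2F_1(\nu,-\nu;\sigma+\frac12;X)$. The hypergeometric equation reads $H_{xx}-2\sigma H_x/\cos x+\nu^2H=0$. It shows that
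\[
 \psi=X^\sigma\bigl(Hv_++\nu^{-1}H_xv_-\bigr)
\]
solves $z\psi'=M\psi$, the second term being zero if $\nu=0$. The bracket is a power series in $z$ whose coefficients are trigonometric polynomials. At $x=\pi/2$ it equals $\sqrt\xi f_+/\sqrt2$. At $x=0$ the contiguous relations turn it into
\[
 {}_2F_1(-\nu,1+\nu;\sigma+\tfrac12;\tfrac12)\frac{b_1}{\sqrt2}
 +{}_2F_1(\nu,1-\nu;\sigma+\tfrac12;\tfrac12)\frac{b_2}{\sqrt2}.
\]
Bailey's summation \cite[Theorem 3.5.4]{AAR} gives
\[
 {}_2F_1(\nu,1-\nu;\sigma+\tfrac12;\tfrac12)
 =\frac{\Gamma(\frac\sigma2+\frac14)\Gamma(\frac\sigma2+\frac34)}{\Gamma(\frac\sigma2+\theta)\Gamma(\frac\sigma2+1-\theta)}
 \sim\frac{\St_{1/2}(z/\hbar)}{\St_\theta(z/t)^2}.
\]
The other coefficient is obtained by replacing $\theta$ with $\frac12-\theta$. So at $x=0$ the bracket is $\St_{1/2}(z/\hbar)\rho(z)f_+$.

A solution of the form $X^\sigma$ times a power series at $x=\pi/2$ is determined by its leading coefficient, since the exponents $0$ and $2\sigma$ are nonresonant over $\C((z))$. By linearity and Lemma~\ref{l_wall}, the member of the frame belonging to the wall $\al_i=\sqrt\xi\g_i$, $i\in I_+$, takes the value $\pm\rho(z)\g_i$ at $\tau_\G$. Replacing $x$ by $-x$ treats $I_-$.
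\end{proof}

\subsection{The crepant resolution conjecture}
By (\ref{e_ident}) and Sect.~\ref{ss_orb}(a), the cohomology of $S^{[n]}$ and that of $\XX=[\C^{2n}/\Gn]$ are both identified with $R(\Gn)$. The units and the pairings agree. Let $\langle y_1,\dots,y_k\rangle^{S^{[n]}}$ be the generating series in $q,s$ of the equivariant genus zero invariants.

\begin{theorem}\label{th_crc}
Let $\G\subset SU_2$ be finite and not cyclic, and let $n\ge1$, $k\ge3$. The series $\langle y_1,\dots,y_k\rangle^{S^{[n]}}$ is a rational function of $q$ and $s$, regular at
\[
 q=-1,\qquad s_i=e^{-2\pi\ii d_i/|\G|}.
\]
Its Taylor expansion there in $u$ and $\tau-\tau_\G\in\h$ is
\[
 \sum_{m\ge0}\frac1{m!}\langle y_1,\dots,y_k,\underbrace{y,\dots,y}_m\rangle^\XX_{0,k+m},
 \qquad y=D_{\tau-\tau_\G}-uD .
\]
In particular the quantum product at this point is the convolution product on $R(\Gn)$.
\end{theorem}

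\begin{proof}
Expand $G$ and $U$ at $(\tau,u)=(\tau_\G,0)$. Add constants so that $U$ and $U^\orb$ vanish at their base points. By Proposition~\ref{p_axis} and (\ref{e_rho}), $G$ and $G^\orb$ have the same initial value $G_*$. The operator $U$ is diagonal, and the entries of $U^\orb$ form a coordinate system. So there is a unique formal map $y(\tau,u)$ with $U^\orb(y)=U$.

Consider the fundamental solutions
\[
 Ge^{U/z}G_*^{-1}\qquad\text{and}\qquad G^\orb(y)e^{U/z}G_*^{-1}.
\]
Both equal the identity at the base point, so their differential equations show that they have the form $1+O(z^{-1})$. Their ratio $G\,G^\orb(y)^{-1}$ has no negative powers of $z$. Hence they are equal, and $d\Phi$ is orbifold quantum multiplication by $dy$ at the point $y$. Applying this to the unit gives $y=D_{\tau-\tau_\G}-uD$.

By Theorem~\ref{th_gen}, every class is obtained from the unit by a polynomial in the divisor operators with coefficients in $\C(q,s)$. In either theory this polynomial is quantum multiplication by the class. This proves rationality and the formula for $k=3$.

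For $k\ge4$ we use the standard reconstruction argument (cf. \cite[Sect.~4.2]{OP}). Let $D'$ be a divisor. The WDVV equation expresses
\[
 \langle D'\star y_1,y_2,\dots,y_k\rangle-\langle y_1,D'\star y_2,\dots,y_k\rangle
\]
through functions with fewer insertions and $k$-point functions containing $D'$. The latter are derivatives of $(k-1)$-point functions in $\tau$ and $u$. By generation, this reduces $\langle y_1,\dots,y_k\rangle$ to $\langle1,y_1\star y_2,\dots,y_k\rangle=0$. The recursion is the same in both theories and preserves rationality. Finally, a rational function whose expansion at a point is a power series is regular there.
\end{proof}

\begin{thebibliography}{CCIT}

\bibitem[AAR]{AAR} G. Andrews, R. Askey and R. Roy, {\em Special functions}, Cambridge Univ. Press, 1999.

\bibitem[BCR]{BCR} A. Brini, R. Cavalieri and D. Ross, {\em Crepant resolutions and open strings}, J. Reine Angew. Math. {\bf 755} (2019); arXiv:1309.4438.

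\bibitem[BGh]{BGh} J. Bryan and A. Gholampour, {\em Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory {\bf 2} (2008).

\bibitem[BG]{BG} J. Bryan and T. Graber, {\em The crepant resolution conjecture}, Proc. Sympos. Pure Math. {\bf 80}, Part 1 (2009).

\bibitem[CG]{CG} W. K. Cheong and A. Gholampour, {\em Orbifold Gromov--Witten theory of the symmetric product of $\mathcal A_r$}, Geom. Topol. {\bf 16} (2012); see arXiv:0909.1536 and 0910.0629.

\bibitem[CFU]{CFU} C. Chester, B. Friedman and F. Ursell, {\em An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. {\bf 53} (1957).

\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, {\em Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. {\bf 147} (2009).

\bibitem[CDG]{CDG} G. Cotti, B. Dubrovin and D. Guzzetti, {\em Isomonodromy deformations at an irregular singularity with coalescing eigenvalues}, Duke Math. J. {\bf 168} (2019).

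\bibitem[EG]{EG} P. Etingof and V. Ginzburg, {\em Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. {\bf 147} (2002).

\bibitem[FJW]{FJW} I. Frenkel, N. Jing and W. Wang, {\em Vertex representations via finite groups and the McKay correspondence}, Internat. Math. Res. Notices (2000), no.~4.

\bibitem[FK]{FK} I. Frenkel and V. Kac, {\em Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. {\bf 62} (1980).

\bibitem[Gi]{Gi} A. Givental, {\em Semisimple Frobenius structures at higher genus}, Internat. Math. Res. Notices (2001), no.~23.

\bibitem[Gr]{Gr} I. Grojnowski, {\em Instantons and affine algebras I}, Math. Res. Lett. {\bf 3} (1996).

\bibitem[Hu]{Hu} X. Hu, {\em The quantum McKay correspondence for singularities of type D}, Adv. Math. {\bf 241} (2013).

\bibitem[IR]{IR} J.-W. van Ittersum and G. Ruzza, {\em Quantum KdV hierarchy and shifted symmetric functions}, arXiv:2407.02266.

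\bibitem[KMZ]{KMZ} R. Kaufmann, Yu. Manin and D. Zagier, {\em Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. {\bf 181} (1996).

\bibitem[KO]{KO} S. Kerov and G. Olshanski, {\em Polynomial functions on the set of Young diagrams}, C. R. Acad. Sci. Paris {\bf 319} (1994).

\bibitem[L]{L} M. Lehn, {\em Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. {\bf 136} (1999).

\bibitem[MO]{MO} D. Maulik and A. Oblomkov, {\em Quantum cohomology of the Hilbert scheme of points on $\mathcal A_n$-resolutions}, J. Amer. Math. Soc. {\bf 22} (2009); arXiv:0802.2737.

\bibitem[MOk]{MOk} D. Maulik and A. Okounkov, {\em Quantum groups and quantum cohomology}, Ast\'erisque {\bf 408} (2019).

\bibitem[Mc]{Mc} J. McKay, {\em Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. {\bf 37} (1980).

\bibitem[N]{N} H. Nakajima, {\em Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. {\bf 145} (1997).

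\bibitem[Ne]{Ne} D. Nesterov, {\em On the Hilbert--Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, {\em Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. {\bf 179} (2010).

\bibitem[OP2]{OP2} A. Okounkov and R. Pandharipande, {\em Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. {\bf 163} (2006).

\bibitem[PT]{PT} R. Pandharipande and H.-H. Tseng, {\em Higher genus Gromov--Witten theory of $\mathrm{Hilb}^n(\C^2)$ and CohFTs associated to local curves}, Forum Math. Pi {\bf 7} (2019); arXiv:1707.01406.

\bibitem[St]{St} R. Steinberg, {\em Finite subgroups of $SU_2$, Dynkin diagrams and affine Coxeter elements}, Pacific J. Math. {\bf 118} (1985).

\bibitem[T]{T} H.-H. Tseng, {\em Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. {\bf 14} (2010); arXiv:math/0506111.

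\bibitem[W]{W} W. Wang, {\em Hilbert schemes, wreath products, and the McKay correspondence}, arXiv:math/9912104.

\bibitem[ZZ]{ZZ} Z. Zhou and Z. Zong, {\em Gromov--Witten theory of $[\C^2/\mathbb Z_{n+1}]\times\mathbb P^1$}, Algebra Number Theory {\bf 16} (2022).

\end{thebibliography}

\end{document}
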